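\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title{Dirac series of $\Sp(p,q)$ and $\SO^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible unitary representations of $\Sp(p,q)$ and $\SO^*(2n)$ with nonzero Dirac cohomology, in all ranks. For $\SO^*(2n)$ this proves a conjecture of Dong and Wong. The unitary duals of these groups are unknown in general. We determine them at every integral infinitesimal character in which $0$ and $1$ occur no more often than Dirac cohomology permits. The other coordinates may have arbitrary multiplicities.
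\end{abstract}

\subjclass[2020]{Primary 22E46.}
\keywords{Dirac cohomology, unitary representation, weakly fair range, Hodge filtration.}
\maketitle

\section{Introduction}

Vogan and Zuckerman \cite{VZ} used Parthasarathy's Dirac operator \cite{P} to classify the unitary representations with nonzero $(\mathfrak g,K)$-cohomology. Salamanca-Riba \cite{SR} later showed that every irreducible unitary representation with the infinitesimal character of a finite dimensional module is one of their modules $A_\fq(\lambda)$. The Dirac series of a group $G$ consists of its irreducible unitary representations with nonzero Dirac cohomology. The theorem of Huang and Pand\v zi\'c \cite{HP} restricts their infinitesimal characters, but allows singular ones, to which Salamanca-Riba's theorem does not apply.

The infinite families whose Dirac series have been classified include the following.
\begin{itemize}
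\item[(i)] The complex classical groups \cite{BDW} and $\mathrm U(n,2)$ \cite{WDZZ}.
\item[(ii)] $\mathrm{GL}(n,\mathbb R)$, by Dong and Wong \cite{DW1}, and $\mathrm{GL}(n,\mathbb H)$, by Ding and Zhang \cite{DZ}.
\end{itemize}
For these groups the unitary dual is known. No such description is available in general for the other two quaternionic classical families, $\Sp(p,q)$ and $\SO^*(2n)$. For the latter, Dong and Wong \cite{DW3} computed the Dirac index of the modules cohomologically induced in the weakly fair range from unitary characters and unipotent representations, and conjectured that these modules contain the whole Dirac series.

In this paper we treat both families. We first extend Salamanca-Riba's theorem for them to a large class of singular infinitesimal characters (Theorem \ref{unitary}). This is an analogue of Vogan's conjecture for $\mathrm U(p,q)$, stated in \cite{T}, and of the $p$-adic theorem of Atobe and M\'inguez \cite{AM}. We then read off the Dirac series (Theorem \ref{dirac}). For $\Sp(p,q)$ it consists of the weakly fair $A_\fq(\lambda)$ that satisfy a simple colouring condition. For $\SO^*(2n)$ a unipotent factor may occur as well, as Dong and Wong predicted.

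We use unitarity through the criterion of Davis and Vilonen \cite{DV}, and through an idea from the proof of the FPP conjecture by Davis and Mason-Brown \cite{DM}. If the Hodge filtration still has enough sections after the twist is lowered by a fundamental weight, then the corresponding member of the flag is $\theta$-stable on the support. In \cite{DM} both twists are dominant, and the conclusion is induction in the weakly good range. We need non-dominant twists. We reach them by Radon transforms, and use translation functors to find a localization in which all the necessary lowerings are possible.

We do not treat infinitesimal characters with more coordinates equal to $0$ or $1$. Our argument also uses the connectedness of the Cartan subgroups, so it does not apply as it stands to $\Sp(2n,\mathbb R)$ or $\SO(p,q)$.

\section{Preliminaries}

\subsection{Structure theory}
Let $V=\mathbb C^{2n}$. Throughout, either $G=\Sp(p,q)$ with $p+q=n$ and $G_{\mathbb C}=\Sp(V)$, or $G=\SO^*(2n)$ and $G_{\mathbb C}=\SO(V)$. We write $K$ both for a maximal compact subgroup and for its complexification. The Cartan involution $\theta$ is conjugation by a central element $x\in K$, with eigenspaces $V_+,V_-$ on $V$. For $\Sp(p,q)$ we have $K=\Sp(V_+)\times\Sp(V_-)$. For $\SO^*(2n)$ the spaces $V_\pm$ are Lagrangian, $K=\mathrm{GL}(V_+)$, and $\fp=\wedge^2V_+\oplus\wedge^2V_-$.

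Let $\cB$ be the variety of isotropic flags $V_1\subset\dots\subset V_n$, and put $\cO(\epsilon_i)=(V_i/V_{i-1})^*$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=2\epsilon_n$ or $\epsilon_{n-1}+\epsilon_n$. We regard a weight $\nu$ as a \emph{word}, with the \emph{letter} $\nu_i$ in \emph{position} $i$. In the orthogonal case $V_n$ may be taken in either family of Lagrangians. Changing the family replaces $\nu_n$ by $-\nu_n$ and interchanges $\alpha_{n-1}$ and $\alpha_n$. Put $\mu_a=\epsilon_1+\dots+\epsilon_a$. Let $\varpi=\mu_n$ for $\Sp(p,q)$, and $\varpi=\mu_n/2$ for $\SO^*(2n)$. When half-integral weights occur we pass to the double cover of $K$.

As in \cite{DW2}, a \emph{chain} is a word $[A,B]=(A,A-1,\dots,B)$. Its \emph{bottom} is $B$. For a word $H$ and a number $c$, the word $H+c$ is obtained by adding $c$ to each letter.

The Cartan subgroups of $G$ are connected, so $K$ has connected stabilizers on $\cB$. The same holds on any partial flag variety, because a stabilizer there has a dense orbit on the irreducible fibre of $\cB$.

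\subsection{Dirac cohomology}
Let $S$ be the spin module for $\fp$ and $\widetilde K$ the spin cover of $K$. Denote by $E(\gamma)$ the $\widetilde K$-type with infinitesimal character $\gamma$. Let $X$ be unitary with real infinitesimal character $\Lambda$. Its Dirac cohomology $H_D(X)$ is the kernel of the Dirac operator $D$ on $X\otimes S$. By \cite{P}, it is the sum of the isotypic components of type $E(\gamma)$ with $\|\gamma\|=\|\Lambda\|$. By \cite{HP}, these $\gamma$ are conjugate to $\Lambda$. They lie in $\mathbb Z^n$ and are regular for $\mathfrak k$. Hence $H_D(X)\ne0$ implies the following condition.
\begin{itemize}
\item[$(*)$] $\Lambda\in\mathbb Z^n$. Among the $|\Lambda_i|$, the number $1$ occurs at most twice. The number $0$ does not occur if $G=\Sp(p,q)$, and occurs at most once if $G=\SO^*(2n)$.
\end{itemize}

\subsection{Localization and Hodge filtrations}
The simple $K$-equivariant $\mathcal D_\cB$-modules are the intersection cohomology modules of the $K$-orbits, with trivial coefficients. Let $M$ be one of them and $Q$ its orbit. It has a Hodge filtration \cite{Sa}, with graded pieces $\Gr_pM$. The \emph{generic point} of $M$ is a generic point $(e,V_\bullet)\in\fp\times\cB$ of the conormal bundle of $Q$.

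Let $\tau(M)$ be the set of simple roots $\alpha$ such that $M$ is a pullback along the corresponding $\mathbb P^1$-fibration. Equivalently, the $\alpha$-component of $e$ vanishes at the generic point. We call $M$ \emph{constant} along the positions $i+1,\dots,j$ if $\alpha_{i+1},\dots,\alpha_{j-1}\in\tau(M)$. Equivalently, $e$ acts by zero on $V_j/V_i$.

For an integral weight $\nu$, put
\[
M[\nu]=M\otimes\cO(\nu-\rho),\qquad \Theta_M(\nu)=\sum_i(-1)^iH^i(\cB,M[\nu]).
\]
The latter is a class in the Grothendieck group of $(\mathfrak g,K)$-modules. We call the pair $(M,\nu)$ \emph{null} if $\Gr M[\nu]$ has no cohomology. In that case $\Theta_M(\nu)=0$. We use the following standard facts about localization and coherent continuation \cite{V1,V2}.
\begin{itemize}
\item[(L1)] If $\nu$ is orthogonal to a root in the span of $\tau(M)$, then $(M,\nu)$ is null.
\item[(L2)] For dominant $\nu$, the modules $M$ such that no root in $\tau(M)$ is orthogonal to $\nu$ correspond bijectively to the irreducible modules with infinitesimal character $\nu$, by $M\mapsto\Gamma(M[\nu])=\Theta_M(\nu)$.
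\item[(L3)] The Weyl group acts on the span of the $M$, with $\Theta_{wM}(w\nu)=\Theta_M(\nu)$. The $M$ with $\alpha\in\tau(M)$ span the $(-1)$-eigenspace of $s_\alpha$. Also $\Theta_M(\nu)\otimes V=\sum_{i,\pm}\Theta_M(\nu\pm\epsilon_i)$.
\item[(L4)] If $\Gamma(M[\nu])\ne0$ then $\Gamma(M[\nu+\mu_a])\ne0$, since $\cO(\mu_a)$ is globally generated.
\end{itemize}

\begin{theorem}[{\cite[Theorems 1.3, 1.6 and 1.8]{DV}}]\label{DV}
Let $\nu$ be dominant. The sheaves $F_pM[\nu]$ have no higher cohomology. If $X=\Gamma(M[\nu])\ne0$, they are globally generated. If moreover $X$ is unitary, then $x$ acts on each $\Gamma(\Gr_pM[\nu])$ by a scalar.
\end{theorem}

A \emph{generic section} of $(M,\nu)$ is a global section of some $\Gr_pM[\nu]$ that is not identically zero on $Q$. A dominant pair that is not null has one, by Theorem \ref{DV}.

\subsection{Some unipotent representations of $\SO^*(2k)$}
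Let $k=A+b+1$ with integers $A\ge b\ge0$. The $K$-orbits on Lagrangians $W$ are determined by $r=\dim W\cap V_+$ and $s=\dim W\cap V_-$, where $k-r-s$ is even and nonnegative. Let $M_{r,s}$ be the pullback to $\cB$ of the corresponding simple module, and put
\[
Y_{r,s}=\Gamma\big(M_{r,s}[(A,A-1,\dots,-b)]\big),\qquad r'=\lfloor r/2\rfloor,\quad s'=\lfloor s/2\rfloor .
\]
By Lemmas \ref{sort} and \ref{fold}, which do not depend on this subsection, $Y_{r,s}$ is irreducible or zero and there is no higher cohomology. The conormal space at $W$ is $\wedge^2(W\cap V_+)\oplus\wedge^2(W\cap V_-)$. Its generic element has rank $2r'+2s'$.

\begin{lemma}\label{unip}
If $r'+s'<b$ then $Y_{r,s}=0$. If $r'+s'=b$ then $Y_{r,s}$ is special unipotent and unitary, and the $\widetilde K$-types in $H_D(Y_{r,s})$ are exactly the $E(\gamma)$ with
\[
\gamma=(\pm A,\dots,\pm(b+1),\,b,b-1,\dots,-b),
\]
the signs being arbitrary. If $r'+s'=b=0$, then $Y_{r,s}$ is trivial.
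\end{lemma}

\begin{proof}
Near the closed orbit with invariants $(r+2i,s+2j)$, the orbit closure is the product of a smooth variety and two varieties of skew matrices, of coranks at least $r$ and $s$. Its characteristic cycle is therefore irreducible \cite{BF}. Its stalk at that orbit has Euler characteristic $\binom{i+r'}{r'}\binom{j+s'}{s'}$, up to a fixed sign \cite{Bo}. This polynomial also gives the correct value $0$ at the closed orbits with $i<0$ or $j<0$.

Thus the associated variety of $Y_{r,s}$ lies in $\{e^2=0,\ \operatorname{rank}e\le2r'+2s'\}$. The infinitesimal character is the special unipotent one attached to the partition $(2A+1,2b+1)$. Its maximal ideal has associated variety $\{e^2=0,\ \operatorname{rank}e\le2b\}$ \cite{BV}. This proves the first assertion. If $r'+s'=b$ and $Y_{r,s}\neq0$, it shows that $Y_{r,s}$ is special unipotent, hence unitary \cite{BMSZ}.

The listed $\gamma$ are the only $\mathfrak k$-regular conjugates of the infinitesimal character, up to order. The multiplicity of $E(\gamma)$ in the Dirac index is the coefficient of $e^\gamma$ in the numerator of the character on the compact Cartan subgroup. By \cite{V2}, this is, up to sign, the sum of $\det(w)$ times the Euler characteristic of the stalk at the fixed point $w$, over the $w$ that carry $[A,-b]$ to $\gamma$. There are $2^b$ such $w$: for each $1\le c\le b$ the letters $c$ and $-c$ are both placed in $V_+$ or both in $V_-$, and the two choices differ by a reflection. So the coefficient is
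\[
\pm\sum_{m=0}^b(-1)^m\binom bm\binom{i_0+m+r'}{r'}\binom{j_0-m+s'}{s'}
\]
for some $i_0,j_0$. When $r'+s'=b$, this is the $b$-th difference of a polynomial of degree $b$, and equals $\pm b!/(r'!\,s'!)\neq0$. Finally, if $r'=s'=0$ the orbit is open and $M_{r,s}=\cO$.
\end{proof}

\section{Dirac series and their Dirac cohomology}

\subsection{Modules attached to chains}
A \emph{datum} consists of the following.
\begin{itemize}
\item[(i)] Chains of integers $\sigma_i=[A_i,B_i]$, $1\le i\le m$, with $A_1+B_1\ge\dots\ge A_m+B_m\ge0$.
\item[(ii)] A $\theta$-stable isotropic partial flag whose $i$-th step has dimension $|\sigma_i|=p_i+q_i$, with $p_i$ dimensions in $V_+$ and $q_i$ in $V_-$. Its Levi subgroup is $L=\prod_i\mathrm U(p_i,q_i)\times G_0$, where $G_0=\Sp(p_0,q_0)$ or $\SO^*(2k)$ has rank $k\ge0$.
\item[(iii)] A module $Y$ for $G_0$ and a chain $\sigma_0$ of length $k$. For $\Sp(p,q)$, the module $Y$ is trivial and $\sigma_0=[k,1]$. For $\SO^*(2n)$ and $k>0$, we take $\sigma_0=[A,-b]$ and $Y=Y_{r,s}$ with $r'+s'=b$.
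\end{itemize}
To a datum we attach the cohomologically induced module
\begin{equation}\label{pi}
\pi=\mathcal L_{\dim(\fu\cap\mathfrak k)}(\mathbb C_\lambda\boxtimes Y).
\end{equation}
Here $\fq=\fl+\fu$ is opposite to the stabilizer of the flag, and $\mathbb C_\lambda$ is the unitary character of $\prod\mathrm U(p_i,q_i)$ for which the inducing module has infinitesimal character $\nu-\rho(\fu)$, with $\nu=(\sigma_1,\dots,\sigma_m,\sigma_0)$. By (i) the induction is weakly fair, so $\pi$ is unitary \cite[Chapter XII]{KV}. If $Y$ is trivial then $\pi=A_\fq(\lambda)$.

By the duality theorem (\cite{HMSW}, \cite[Section 8]{DV}), $\pi=\Gamma(M[\nu])$. Here $M$ is the simple module supported over the closed $K$-orbit of the partial flag and induced from $\cO$ or $M_{r,s}$ on the fibre.

\subsection{The classification}

\begin{theorem}\label{unitary}
Let $G=\Sp(p,q)$ or $\SO^*(2n)$, and let $\Lambda$ satisfy $(*)$. The irreducible unitary $(\mathfrak g,K)$-modules with infinitesimal character $\Lambda$ are exactly the nonzero modules \eqref{pi} with that infinitesimal character.
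\end{theorem}

A \emph{colouring} $c$ of a datum gives a sign to every letter, so that $\sigma_i$ has $p_i$ plus signs for $1\le i\le m$, and so that $\sigma_0$ obeys the following rule. It determines a weight $\gamma_c$.
\begin{itemize}
\item For $\Sp(p,q)$, the chain $\sigma_0$ has $p_0$ plus signs. The weight $\gamma_c$ lists the plus letters as coordinates for $\Sp(p)$ and the minus letters as coordinates for $\Sp(q)$.
\item For $\SO^*(2n)$, the letters of $\sigma_0$ greater than $b$ have arbitrary signs, and the others have plus signs. The weight $\gamma_c$ lists all the letters, each multiplied by its sign.
\end{itemize}
Call $c$ \emph{proper} if $\gamma_c$ is regular for $\mathfrak k$. Let $m(c)$ be the multiplicity in $H_D(Y)$ of the type given by the $\sigma_0$-part of $\gamma_c$. It is $1$ when $Y$ is trivial, and it is always positive by Lemma \ref{unip}.

\begin{theorem}\label{dirac}
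The Dirac series of $\Sp(p,q)$ and of $\SO^*(2n)$ consists of the modules \eqref{pi} whose data admit a proper colouring. For these modules,
\[
H_D(\pi)=\bigoplus_{c\ \mathrm{proper}}m(c)\,E(\gamma_c).
\]
\end{theorem}

In the weakly good range the formula follows from \cite{DH}. For $\SO^*(2n)$ the corresponding Dirac index was computed in \cite{DW3}. Different data may give isomorphic modules. Both theorems are proved in Section \ref{proofs}.

\begin{example}
Let $G=\Sp(2,2)$, $L=\mathrm U(1,1)\times\Sp(1,1)$ and $\sigma_1=\sigma_0=(2,1)$. The induction is not weakly good. The proper colourings are $(2^+,1^-;2^-,1^+)$ and $(2^-,1^+;2^+,1^-)$. Both give $\gamma_c=(2,1\,|\,2,1)$, so $H_D(\pi)$ consists of two copies of the trivial $\widetilde K$-type.
\end{example}

\section{Rearranging and lowering chains}

Unitarity plays no role in this section.

\subsection{Moving a letter across a chain}

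\begin{lemma}\label{linear}
Let $f$ be a projection of partial flag varieties that forgets $V_t$. Suppose that its fibres are the projective spaces $\mathbb P(V_j/V_{t-1})$ or, in the symplectic case, $\mathbb P(V_{t-1}^\perp/V_{t-1})$. For any $K$-orbit $Q$, the closure $\overline Q$ meets the fibres over $f(Q)$ in linear subspaces.
\end{lemma}

\begin{proof}
Let the intersection have codimension $c$ and degree $d$. Consider the irreducible variety of pairs consisting of a point of $Q$ and a $c$-dimensional linear subspace $\Pi$ of its fibre through that point. In the second case we require $\Pi$ to be isotropic or coisotropic. By Kleiman transversality, forgetting the point is a map of degree $d$ to the variety of all such $\Pi$ over $f(Q)$. That variety lies in a partial flag variety, so it has a dense $K$-orbit with connected stabilizer. Hence $d=1$.
\end{proof}

Thus $\overline Q$ is smooth over $f(Q)$, and there each $\Gr_pM$ is a vector bundle on $\overline Q$. In particular, \emph{a section is generic as soon as it is nonzero over $f(Q)$}.

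\begin{proposition}\label{move}
Fix positions $t,\dots,t+k$ with $k\geq1$, and consider the simple modules that are not constant along all of them. There is a bijection $M\mapsto M^\vee$ from those constant along $t+1,\dots,t+k$ to those constant along $t,\dots,t+k-1$, with the following properties.
\begin{itemize}
\item[(a)] The generic points have the same $e$, and the same $V_i$ for $i<t$ and $i\ge t+k$. On $V_{t+k}/V_{t-1}$ the operator $e$ has rank one. Its image is $V_t/V_{t-1}$ for $M$, and its kernel is $V_{t+k-1}/V_{t-1}$ for $M^\vee$.
\item[(b)] Suppose that $\nu$ reads $(h,\sigma)$ in these positions, where $\sigma$ is a chain containing the letter $h$. Let $\nu^\vee$ read $(\sigma,h)$ there and agree with $\nu$ elsewhere. Then $\Theta_M(\nu)=\Theta_{M^\vee}(\nu^\vee)$. The sheaves $\Gr M[\nu]$ and $\Gr M^\vee[\nu^\vee]$ have the same cohomology as graded $K$-modules, up to a shift of the Hodge degree. One pair has a generic section if and only if the other does.
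\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be the partial flag variety that forgets $V_t,\dots,V_{t+k-1}$, and let $\mathcal S=V_{t+k}/V_{t-1}$. View $M$ on the bundle $P\to Z$ of lines $\ell\subset\mathcal S$. Let $P^\vee\to Z$ be the bundle of hyperplanes $\mathcal S'\subset\mathcal S$, and let $q,q'$ be the projections of the incidence variety to $P,P^\vee$. The Radon transform $q'_+q^*$ is an equivalence modulo pullbacks from $Z$ (\cite{Br}, \cite[Chapter IV]{KW}). By the decomposition theorem \cite{Sa}, $q'_+q^*M$ is the filtered direct sum of a simple module $M^\vee$ and shifts of pullbacks from $Z$. This defines the bijection. Over the open orbit in the image of the support, $M$ and $M^\vee$ belong to dual families of linear subspaces, by Lemma \ref{linear}. Their conormal bundles correspond under the Legendre transform, which is (a).

For (b), write $\sigma=[A,A-k+1]$ and $h=A+1-j$, with $1\le j\le k$. Up to a common line bundle from $Z$, the two twists are $\ell^j$ and $\det\mathcal S\otimes(\mathcal S/\mathcal S')^{j-k-1}$. The second has no cohomology on the fibres of $P^\vee$, so the pullbacks from $Z$ contribute nothing. Compute $q'_+$ by the filtered relative de Rham complex. Its terms are
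\[
q^*M\otimes\ell^i\otimes\wedge^i(\mathcal S'/\ell)^*,\qquad 0\le i\le k-1,
\]
placed in degree $i-k+1$. After the second twist, the vector bundle in this term restricts on the fibres $\mathbb P^{k-1}$ of $q$ to $\Omega^{k-1-i}(j-1-i)$. By Bott's formula, it has cohomology only for $i=j-1$, and then only in degree $k-j$. That term contributes $M\otimes\ell^j$ in total degree zero. So $M[\nu]$ and $M^\vee[\nu^\vee]$ have isomorphic derived direct images on $Z$, compatibly with the filtrations up to shift and with the actions of $\mathfrak g$ and $K$. The statement about generic sections follows from the remark after Lemma \ref{linear}.
\end{proof}

The unfiltered form of (b) goes back to \cite{DS}. We call the passage from $(M,\nu)$ to $(M^\vee,\nu^\vee)$, or its inverse, a \emph{move}. We write $\sim$ for the equivalence relation generated by moves and changes of family. Two observations will be used repeatedly. If a move is impossible because $M$ is constant along all its positions, then the pair is null, by (L1). And by (a), a move does not change whether $\alpha\in\tau(M)$, provided that $\alpha$ involves none of its positions.

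When a word is displayed as a concatenation of chains, it is understood that $M$ is constant along each chain. We call the pair \emph{ordered} if the bottoms of the chains are weakly decreasing. Single letters count as chains.

\begin{lemma}\label{sort}
Let $(M,\nu)$ be ordered, and suppose that the decreasing rearrangement of $\nu$ is dominant. Then $\Gr M[\nu]$ has no higher cohomology. If the pair is not null, it is equivalent to a dominant pair, it has a generic section, and $\Theta_M(\nu)$ is irreducible and determines $M$.
\end{lemma}

\begin{proof}
We \emph{sort} the word from left to right. Suppose that the letters in front of a chain $[A,B]$ are already decreasing. They are at least $B$. Beginning with the last, move each such letter $h<A$ across the initial part $[A,h]$ of the chain. The new module is constant along $[A,h]$, so the next letter can be moved. If the pair is not null, we reach a dominant pair. Now apply (L2) and Theorem \ref{DV}.
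\end{proof}

\begin{lemma}\label{exchange}
In a pair that is not null, two adjacent chains, one contained in the other, can be exchanged by moves. On the subquotient of $V$ belonging to their positions, the member of the flag that separates them is $\operatorname{im}e$ when the shorter chain comes first, and $\ker e$ when it comes last.
\end{lemma}

\begin{proof}
Suppose that the shorter chain comes first, with flag $W_1\subset\dots\subset W_b$ in the subquotient. Then $\operatorname{im}e\subset W_b\subset\ker e$. Move its letters across the longer chain, beginning with the last. By Proposition \ref{move}(a), after $i$ moves the longer chain ends at the subspace $e^{-1}(W_{b-i})$, which thus has codimension $i$. So $e$ has rank $b$. At the end $e$ acts by zero on $\ker e$ and on the quotient by it, so the module is constant along both chains. The other order is dual.
\end{proof}

\begin{lemma}\label{fold}
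Let $G=\SO^*(2n)$. Let $H$ be a word of length $h$, and let $e_0$ be the operator induced on $V_h^\perp/V_h$ at the generic point.
\begin{itemize}
\item[(a)] Suppose $h\le n-2$ and $M$ is constant along $h+1,\dots,n-1$. Then $e_0^2=0$ if and only if $\tau(M)$ contains $\alpha_{n-1}$ or $\alpha_n$.
\item[(b)] Let $0\le b\le A$. A non-null pair with word $(H,[A,-b])$ is equivalent to one with word $(H,[b,1],[A,0])$ and $e_0^2=0$, and conversely. The moves do not involve the positions of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U=V_{n-1}/V_h$, and let $l,l'$ be isotropic vectors spanning $U^\perp/U$, with $(l,l')=1$. Since $e_0$ is nilpotent and kills $U$, we have $e_0\equiv w\wedge l+w'\wedge l'$ modulo $\wedge^2U$, with $w,w'\in U$. Then $(e_0v,e_0v)=2(w,v)(w',v)$. So $e_0^2=0$ exactly when $w=0$ or $w'=0$, that is, when $e_0$ kills one of the two Lagrangians containing $U$.

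(b) Start from $(H,[A,-b])$. Here $e_0$ kills a Lagrangian, so $e_0^2=0$. Change the family, which turns the last letter into $b$, and move that letter forward across $[A,-b+1]$. Repeat with $b-1,\dots,1$. By Proposition \ref{move}(a), the lines of the moved letters span a subspace of $\operatorname{im}e_0$. As $e_0$ kills this subspace, the module is constant along $[b,1]$.

Conversely, move the letter $1$ across $[A,0]$. Now $\alpha_{n-1}$ is not in $\tau$, so $\alpha_n$ is, by (a). In the other family the module is therefore constant along $[A,-1]$. Repeat with $2,\dots,b$.
\end{proof}

\subsection{Lowering an initial group of chains}
Fix a large integer $\kappa$. For a word $H$ of length $a$, put
\[
\Theta^a_M(H)=\Theta_M(H+\kappa,\rho_{a+1},\dots,\rho_n).
\]
Moves are insensitive to the shift by $\kappa$. Hence, for a pair as in Lemma \ref{sort},
\begin{equation}\label{test}
\parbox{0.82\textwidth}{$(M,\nu)$ is non-null if and only if $\Theta^n_M(\nu)\ne0$ and, after sorting, $\alpha_n$ is either outside $\tau$ or not orthogonal to the word.}
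\end{equation}

Let $E_c$ be the summand of the functor $-\otimes V$ that changes a coordinate $c+\kappa$ of the infinitesimal character to $c-1+\kappa$. Let $F_c$ be the summand that does the opposite. These functors are exact and biadjoint. By (L3), $E_c\Theta^a_M(H)$ is the sum over all ways of lowering one letter $c$ of $H$, and $F_c\Theta^a_M(H)$ is the sum over all ways of raising one letter $c-1$.

Let $\sigma=[A,B]$ have length $k$. Let $\mathcal K_\sigma$ be the span of the $\Theta_M^a(H)$ for which $M$ is constant along $a+1,\dots,a+k$ and all letters of $H$ are at least $B$. By (L3), the irreducible classes of this form with $H$ decreasing are a basis. By (L1) and (L3),
\[
I_\sigma:\Theta^a_M(H)\longmapsto\Theta^{a+k}_M(H,\sigma)
\]
is a well-defined linear map on $\mathcal K_\sigma$. By Lemma \ref{sort}, it sends an irreducible class to an irreducible class or to zero. We say that the irreducible classes so obtained \emph{end with} $\sigma$. By (L1), for $c>B$,
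\begin{equation}\label{commute}
E_cI_\sigma=I_\sigma E_c,\qquad\text{and}\qquad F_cI_\sigma=I_\sigma F_c\quad\text{if }c\ne A+1 .
\end{equation}

A \emph{descent} is a finite sequence of irreducible classes $Y_B,Y_{B+1},\dots$ such that $E_c^{n_c}Y_{c-1}=n_c!\,Y_c$ for some integers $n_c\ge0$. For example, let $Y_B=\Theta^a_M(H)\neq0$, where $H$ is decreasing with all letters greater than $B$. Define $Y_c$ by lowering every letter that is at most $c$. This creates no new equalities between letters, so by (L2) we get a descent with last term $\Theta^a_M(H-1)$.

\begin{lemma}\label{descent}
Let $(Y_c)$ be a descent in $\mathcal K_\sigma$. Suppose that $I_\sigma Y_B$ is nonzero and does not end with $\sigma^+=[A+1,B]$. Then $(I_\sigma Y_c)$ is a descent.
\end{lemma}

\begin{proof}
By \eqref{commute}, we only need $I_\sigma Y_c\ne0$. Take the first $c$ for which this fails. By adjunction, $Y_{j-1}$ is a constituent of the module $F_j^{n_j}Y_j$ for each $j$. Hence $I_\sigma F_c^{n_c}Y_c\neq0$, and \eqref{commute} forces $c=A+1$. In the same way, $I_\sigma Y_B$ occurs in
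\begin{equation}\label{sum}
I_\sigma F_{B+1}^{n_{B+1}}\cdots F_{A+1}^{n_{A+1}}Y_c .
\end{equation}

Write $Y_c=\Theta^a_M(H_1,H_0)$ with $(H_1,H_0)$ decreasing, where $H_0$ consists of the letters less than $A$. The last letter of $H_1$ is $A$, since $n_c>0$. The class \eqref{sum} is a sum of terms $\Theta^{a+k}_M(H_1',H_0',\sigma)$, in which some letters not exceeding $A$ have been raised, each by one. All letters of $H_0'$ lie in $\sigma$. So one sequence of moves carries $H_0$ and every $H_0'$ across $\sigma$. These moves are possible because \eqref{sum} is nonzero. Let $M'$ be the resulting module, and let $\beta$ be the simple root between $H_1$ and $\sigma$. We claim that $\beta\in\tau(M')$.

Since $I_\sigma F_c^{n_c}Y_c\ne0$, some $\Theta^{a+k}_{M'}(H_1',\sigma,H_0)$ is nonzero. So we can make $(\sigma,H_0)$ decreasing by moving each letter $h$ of $H_0$, largest first, forward across $[h,B]$. For the same reason, no root between equal letters of this decreasing word lies in the new $\tau$. These moves do not involve the first position of $\sigma$, so they do not affect $\beta$. No root between equal letters of $H_1$ lies in $\tau$, because $Y_c\neq0$. If $\beta\notin\tau(M')$, then (L2) gives $I_\sigma Y_c\ne0$. This proves the claim.

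By (L1), the last letter of $H_1'$ is $A+1$ in every nonzero term of \eqref{sum}. Together with $\sigma$ it forms the chain $\sigma^+$, along which $M'$ is constant. Move $H_0'$ forward across $\sigma^+$. This shows that \eqref{sum} lies in the image of $I_{\sigma^+}$. Hence $I_\sigma Y_B$ ends with $\sigma^+$, a contradiction.
\end{proof}

\begin{proposition}\label{chains}
Let $\Lambda$ be a decreasing word of nonnegative integers, and let $(M_0,\Lambda)$ be non-null. It is equivalent to an ordered pair $(M,\nu)$ such that:
\begin{itemize}
\item[(a)] the last chain is the longest one with which $\Theta^n_{M_0}(\Lambda)$ ends;
\item[(b)] $\Theta^n_M(\nu-\mu_a)\ne0$ whenever position $a$ ends a chain and the next chain has a smaller bottom.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the last chain $\sigma$ as in (a), so that $\Theta^n_{M_0}(\Lambda)=I_\sigma Y$ with $Y$ irreducible. Choose the longest chain with which $Y$ ends, and continue. By the uniqueness in Lemma \ref{sort}, each step is effected by moves in front of the chains already chosen. We obtain an ordered pair.

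For (b), sort the first $a$ letters into a decreasing word $H$. The same moves apply to $\nu-\mu_a$. The letters of $H$ exceed the bottoms of all later chains. Start with the descent from $\Theta^a(H)$ to $\Theta^a(H-1)$, and apply Lemma \ref{descent} to each later chain in turn.
\end{proof}

\section{The proof of the classification}\label{proofs}

\subsection{Unitary representations}
The next lemma is the argument of \cite{DM}, applied to an equivalent pair.

\begin{lemma}\label{stable}
Let $(M,\nu)$ be equivalent to a dominant pair whose sections form a nonzero unitary module. Let $\mu=\mu_a$, or let $a=n$ and $\mu=\varpi$. If $(M,\nu-\mu)$ has a generic section, then $V_a$ is $\theta$-stable on the orbit $Q$ of $M$.
\end{lemma}

\begin{proof}
Choose a generic section $v\in\Gamma(\Gr_pM[\nu-\mu])$ that is an eigenvector of $x$. The sections of $\cO(\mu)$ embed the Grassmannian of the $V_a$ in projective space. If $V_a$ is not $\theta$-stable on $Q$, there are two eigenvectors $f,f'\in\Gamma(\cO(\mu))$ of $x$, with different eigenvalues, neither vanishing identically on $Q$. Since $\Gr_pM$ is a vector bundle on $Q$, both $fv$ and $f'v$ are nonzero. So $x$ is not a scalar on $\Gamma(\Gr_pM[\nu])$. This contradicts Theorem \ref{DV} and Proposition \ref{move}(b).
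\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
\textbf{Step 1: the modules \eqref{pi}.} Suppose that the pair attached to a datum satisfies $(*)$ and is not null. If $1\le i<j$ and $B_i<B_j$, then $\sigma_j\subset\sigma_i$. So by Lemma \ref{exchange} we may order $\sigma_1,\dots,\sigma_m$ by their bottoms. By $(*)$, only the last chain of the resulting word can contain a letter $\le0$. After applying Lemma \ref{fold}(b) to it if necessary, we can use Lemma \ref{sort}. Thus $\pi$ is irreducible, and $\Gr M[\nu]$ has no higher cohomology.

\smallskip
\textbf{Step 2: the chains with bottom at least $2$.} Conversely, let $X=\Gamma(M_0[\Lambda])$ be irreducible and unitary, with $\Lambda$ decreasing and nonnegative. Take $(M,\nu)$ from Proposition \ref{chains}. Write $\nu=(H,T)$, where $H$ consists of the chains with bottom at least $2$ and has length $h$. If $a\le h$ is as in Proposition \ref{chains}(b), the sorted form of $\nu-\mu_a$ is not orthogonal to $\alpha_n$, by $(*)$. So \eqref{test} and Lemmas \ref{sort} and \ref{stable} show that $V_a$ is $\theta$-stable. In particular, if $T$ is nonempty then $V_h$ is $\theta$-stable and
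\begin{equation}\label{head}
\Theta_M(H-1,T)\ne0 .
\end{equation}
Moves within $T$ preserve these facts.

In Steps 3 and 4 we modify $T$ by such moves. We show that $V_a$ is then $\theta$-stable between any two chains with different bottoms, and that one of the following holds.
\begin{itemize}
\item[(I)] $V_n$ is $\theta$-stable.
\item[(II)] The member of the flag preceding the last chain is $\theta$-stable, and that chain and the module on the fibre are as in part (iii) of a datum.
\end{itemize}
If $(M_0,\Lambda-\varpi)$ is dominant and non-null, then (I) holds by Lemma \ref{stable}, because this pair is equivalent to $(M,\nu-\varpi)$. When $\Lambda$ has no zero, this settles all cases except that in which $G=\Sp(p,q)$, $\Lambda_n=1$ and $\alpha_n\in\tau(M_0)$.

\smallskip
\textbf{Step 3: the remaining case for $\Sp(p,q)$.} If $T$ is a single chain, sorting does not involve position $n$. So $\alpha_n\in\tau(M)$ and (II) holds.

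Otherwise $T$ consists of chains $[b,1]$ and $[A,1]$ with $b\le A$. By Lemma \ref{exchange} there are equivalent pairs
\[
\big(M',(H,[A,1],[b,1])\big)\sim\big(M'',(H,[b,1],[A,1])\big).
\]
The class $\Theta^n_{M_0}(\Lambda)$ does not end with $[A+1,1]$, by Proposition \ref{chains}(a). Whether we sort the second pair or pass from it to the first, the only move involving position $n$ carries the letter $1$ across $[A,1]$. Hence $\alpha_n\in\tau(M')$.

\emph{Case (a): $\alpha_n\notin\tau(M'')$.} Then $b<A$, since $M'=M''$ when $b=A$. The same exchange gives
\[
\big(M',(H-1,[A-1,0],[b,1])\big)\sim\big(M'',(H-1,[b,1],[A-1,0])\big).
\]
The second word is $(H-1,[b,1],[A,1])+\mu_{n-A}-\mu_n$. So $\Theta^n$ is nonzero on this pair, by \eqref{head} and (L4). Sorting it does not involve position $n$, so it is non-null by \eqref{test}. By Lemma \ref{stable}, $V_{n-b}$ is $\theta$-stable for $M'$, and (II) holds for $M'$.

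\emph{Case (b): $\alpha_n\in\tau(M'')$.} Put $a=n-A$ and sort the first $a$ letters. Rename the result $(M,(H',1,[A,1]))$, where $H'$ is decreasing with letters at least $2$. To obtain (II), it suffices to find a generic section of $(M,(H'-1,0,[A,1]))$. The letter $0$ cannot be moved across $[A,1]$, so we use a different transform.

The module $M$ is a pullback from the flags $(V_1,\dots,V_a)$. View it on the flags $(V_1,\dots,V_a,V_n)$, and let $f$ forget $V_a$. Write $g$ for the projections to the flags $(V_1,\dots,V_{a-1})$. Let $R$ be any word of length $a-1$. Twist the relative de Rham complex of $f$ according to the word $(R,[A,0])$. Up to a line bundle from the base of $g$, its terms are
\[
M\otimes(V_a/V_{a-1})^{i+1}\otimes\wedge^{A-i}(V_n/V_a),\qquad 0\le i\le A .
\]
By Bott's theorem, the positive exterior powers of the tautological bundle on a Lagrangian Grassmannian have no cohomology. Only $i=A$ survives, and we get a filtered isomorphism
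\[
Rg_*\,M[(R,0,[A,1])]\cong Rg_*\,(f_+M)[(R,[A,0])].
\]
Over $g(Q)$, the support of $M$ comes from a bundle of proper linear subspaces of $\mathbb P(V_{a-1}^\perp/V_{a-1})$, by Lemma \ref{linear}. These have ample normal bundles, so the left side is nonzero there in degree zero. The complex $f_+M$ is a direct sum of shifted simple modules, and the word $[A,0]$ is dominant along the fibres of $g$. Hence there is a simple summand $N$ in degree zero whose direct image is nonzero over $g(Q)$ and is a filtered direct summand of $g_*M[(R,0,[A,1])]$.

Regard $N$ as a module on $\cB$. It is constant along the last $A+1$ positions, and $\alpha_n\notin\tau(N)$. Over $g(Q)$, the sheaf $g_*\Gr M[(R,0,[A,1])]$ is torsion-free on the image of the conormal variety in the space of $(e,V_1,\dots,V_{a-1})$. The summand coming from $N$ thus has the same support. So for $i\le a-2$, the condition $\alpha_i\notin\tau(M)$ implies $\alpha_i\notin\tau(N)$. A generic section of $(N,(H'-1,[A,0]))$ gives one for $M$, by the remark after Lemma \ref{linear}. By \eqref{test}, it remains to prove
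\begin{equation}\label{goal}
\Theta^n_N(H'-1,[A,0])\ne0 .
\end{equation}

Take $R=H'+\kappa$. The module $X^*=\Gamma(M[(R,1,[A,1])])$ is irreducible, by (L4) and Lemma \ref{sort}. The component of $X^*\otimes V$ in which a coordinate $1$ has become $0$ is $\Gamma(M[(R,0,[A,1])])$, since lowering the last letter gives a null pair. It contains $\Gamma(N[(R,[A,0])])$, which is nonzero by (L2). By adjunction and (L3), $X^*$ occurs in
\[
\Theta_N(R,[A,1],1)+\Theta_N(R,[A,1],-1)=\Theta_{s_{\alpha_n}N}(R,[A,1],1).
\]
Here the first term on the left vanishes by (L1). Moving the letter $1$, we have $X^*=\Theta_{M^\vee}(R,[A,1],1)$. By Lemma \ref{sort}, $M^\vee$ occurs in $s_{\alpha_n}N$. Now take $R=H'$ in the last display. It follows that $X$ occurs in $\Theta_N(H',[A,0])\otimes V$. In particular, $\Theta_N^n(H',[A,0])\neq0$.

Suppose that this class ends with $[A+1,0]$. Then $\Theta_N(H',[A,0])=\Theta_{N'}(H'',[A+1,0])$ for some ordered pair, and $X$ occurs in $\Theta_{s_{\alpha_n}N'}(H'',[A+1,1],1)$. By Lemma \ref{sort}, $X$ is given by a pair with this last word. Moving its final letter forward shows that $\Theta^n_{M_0}(\Lambda)$ ends with $[A+1,1]$, which is false. So Lemma \ref{descent} applies and gives \eqref{goal}.

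\smallskip
\textbf{Step 4: $G=\SO^*(2n)$ and $\Lambda_n=0$.} We may assume $n\ge2$. The last chain of $\nu$ is $[A,0]$. Choose the family at the outset so that $A\ge1$, if possible.

If this is impossible, then either $\Lambda_{n-1}\ge2$, or neither $\alpha_{n-1}$ nor $\alpha_n$ lies in $\tau(M_0)$. So $(M_0,\Lambda-\mu_{n-1})$ is dominant and non-null. It is equivalent to $(M,\nu-\mu_{n-1})$. Hence $V_{n-1}$ is $\theta$-stable, and so is $V_n$. This is (I).

Now let $A\ge1$. Then $T=([A',1],[A,0])$, where the first chain may be empty. Let $e_0$ be the operator on $V_h^\perp/V_h$.

\emph{Case (a): $e_0^2=0$.} If $A'>A$, exchange $[A',1]$ and $[A,1]$, and then choose the family according to Lemma \ref{fold}(a). After renaming, we may thus assume that $T=([b,1],[A,0])$ with $0\le b\le A$. By Lemma \ref{fold}(b),
\[
(M,\nu)\sim\big(M',(H,[A,-b])\big).
\]
As $V_h$ is $\theta$-stable, $M'$ is induced from some $M_{r,s}$ in the last positions, and $e_0$ has rank $2r'+2s'$. If $b=A$, this rank is at most $2b$. The same is true if $\alpha_n\in\tau(M)$, for then $eV_{h+b}^\perp\subset V_{h+b}$. In both cases $r'+s'=b$ by Lemma \ref{unip}, and (II) holds for $M'$.

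Otherwise $b<A$ and $\alpha_n\notin\tau(M)$. As $b<A$, the same moves give
\[
\big(M',(H,[A,-b])-\varpi\big)\sim\big(M,(H,[b+1,2],[A,0])-\varpi\big).
\]
The second pair is ordered, and its word is $(H-1,T)+\mu_{h+b}-\varpi$. So $\Theta^n$ is nonzero on it, by \eqref{head} and (L4). Sorting does not involve the last two positions, so it is non-null. By Lemma \ref{stable}, (I) holds for $M'$.

\emph{Case (b): $e_0^2\ne0$.} Then $A'\ge1$. Put $a=h+A'$, and let $e_1$ be the operator on $V_{a-1}^\perp/V_{a-1}$. The hyperplane $V_{a-1}/V_h$ of $V_a/V_h$ is generic, and every vector of $V_h^\perp$ is orthogonal to some such hyperplane. Since the quadratic form $(ev,ev)$ is nonzero on $V_h^\perp$, we get $e_1^2\ne0$.

When we sort $\nu-\mu_a$, the only move involving either of the last two positions carries the letter $0$ across $[A,0]$. By Lemma \ref{fold}(a), $\alpha_n$ is not in $\tau$ afterwards. By Proposition \ref{chains}(b), \eqref{test} and Lemma \ref{stable}, $V_a$ is $\theta$-stable. If $\alpha_n\notin\tau(M_0)$, then $(M_0,\Lambda-\varpi)$ is dominant and non-null, and (I) holds.

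Suppose that $\alpha_n\in\tau(M_0)$. Put $U=V_a^\perp/V_a$, and write $e_1=l\wedge u+e'$, where $l$ spans $V_a/V_{a-1}$, $u\in U$ and $e'\in\wedge^2(V_n/V_a)$. Let $\xi$ be the generic functional on $V_n/V_a$ with kernel $V_{n-1}/V_a$. Sorting $\nu$ carries the letter $1$ across $[A,1]$. By Proposition \ref{move}(a), the new $V_{n-2}$ is the preimage of $\ker\xi\cap u^\perp$. So the $\alpha_n$-component of $e$ for $M_0$ is $\xi(e'u)$, and we conclude that $e'u=0$. Since $e_1^2\ne0$, the vector $u$ is not isotropic.

Let $W=V_a/V_h$, and split the flag $V_h\subset V_a$ compatibly with $\theta$. The component of $e$ in $W\otimes U$ is a generic element of $W_+\otimes U_+\oplus W_-\otimes U_-$, independent of $e'$. If $W_+$ or $W_-$ were zero, $u$ would be isotropic. So both are nonzero, and $u$ is generic in $U$. Thus $e'=0$, the module is constant along the flag variety of $U$, and (II) holds with $Y$ trivial.

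\smallskip
\textbf{Step 5: conclusion.} In case (II), set the last chain aside as $\sigma_0$. Consider a maximal group of the other chains with a common bottom, in positions $a+1,\dots,a'$. Both $V_a$ and $V_{a'}$ are $\theta$-stable. Arrange these chains by increasing length. By Lemma \ref{exchange}, $e$ maps the subquotient of each chain onto that of the preceding one. The members of the flag that separate them are therefore the spaces $V_a+e^jV_{a'}$. These are $\theta$-stable, because $e\in\fp$.

Finally, arrange the chains by decreasing $A_i+B_i$. If $B_i\ge B_j$ and $A_i+B_i<A_j+B_j$, then $\sigma_i\subset\sigma_j$. So only the exchanges of Lemma \ref{exchange} are needed, and they preserve $\theta$-stability. The resulting pair is the one attached to a datum, and $X\cong\pi$.
\end{proof}

\subsection{Dirac cohomology}

\begin{proof}[Proof of Theorem \ref{dirac}]
Condition $(*)$ follows either from $H_D\ne0$ or from the existence of a proper colouring. By Theorem \ref{unitary}, it suffices to prove the formula for every datum satisfying $(*)$.

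Let $Z$ be the closed $K$-orbit of its partial flag, and let $\fq^-=\fl+\fu^-$ be the stabilizer. Give $\pi$ and $Y_L=\mathbb C_\lambda\boxtimes Y$ the filtrations coming from the Hodge filtrations. Apply the vanishing in Step 1 to $G$ and to $G_0$. It shows that $\Gr\pi=\Gamma(Z,\mathcal E)$, where $\mathcal E$ is a graded homogeneous bundle without higher cohomology, with fibre
\[
\cO(\fq^-\cap\fp)\otimes_{\cO(\fl\cap\fp)}\Gr Y_L\otimes\det(\fu\cap\fp).
\]
The Dirac operator induces on $\Gr\pi\otimes S$ an operator $d$ of degree one, namely Clifford multiplication by the variable $e\in\fp$. It satisfies $d^2=0$. Let $d_L$ be the corresponding operator on $\Gr Y_L\otimes S_L$, where $S_L$ is the spin module for $\fl\cap\fp$.

Let $S'\subset S$ be the subspace killed by Clifford multiplication by $\fu^-\cap\fp$. Then $S'\cong S_L\otimes\mathbb C_{-\rho(\fu\cap\fp)}$, and $\fu^-\cap\mathfrak k$ acts trivially on it. The fibre of $(\mathcal E\otimes S,d)$ contains the subcomplex
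\[
\Gr Y_L\otimes\det(\fu\cap\fp)\otimes S'\cong(\Gr Y_L\otimes S_L,d_L)\otimes\mathbb C_{\rho(\fu\cap\fp)} .
\]
The whole fibre is the tensor product of this complex with the Koszul complex of $\fu^-\cap\fp$, so the inclusion is a quasi-isomorphism. The subcomplex is completely reducible under the stabilizer in $K$, so it is quasi-isomorphic to its cohomology $\mathcal H$, with zero differential. Taking hypercohomology on $Z$ gives
\[
H(\Gr\pi\otimes S,d)\cong\bigoplus_iH^i(Z,\mathcal H).
\]
By the Borel--Weil--Bott theorem, a constituent of $H(\Gr Y_L\otimes S_L,d_L)$ with infinitesimal character $\gamma-\rho(\fu)$ contributes $E(\gamma)$ if $\gamma$ is regular for $\mathfrak k$, and nothing otherwise.

Keep only the types with $\|\gamma\|=\|\nu\|$. Since $\gamma$ and $\nu$ agree on the centre of $\fl$, this is equivalent to $\|\gamma-\rho(\fu)\|=\|\nu-\rho(\fu)\|$. The modules $\pi$ and $Y_L$ are unitary, so their Dirac operators vanish on these isotypic components. So do $d$ and $d_L$. Thus $H_D(\pi)$ is obtained from $H_D(Y_L)$ by the Borel--Weil--Bott rule.

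The Dirac cohomology of a unitary character of $\mathrm U(p_i,q_i)$, or of the trivial representation of $\Sp(p_0,q_0)$, is its tensor product with the spin module. After the shift by $\rho(\fu)$, its types are given by the ways of assigning $p_i$ plus signs and $q_i$ minus signs to $\sigma_i$, each occurring once. Together with Lemma \ref{unip}, this proves the formula.
\end{proof}

\end{document}
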